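\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Schreier bases and boundedly convexly complete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every normalized weakly null sequence has a subsequence which is either
boundedly convexly complete or equivalent to a subsequence of the unit
vector basis of a Schreier space $X_\xi$. This strengthens the dichotomy
of Argyros and Gasparis and answers a question of theirs. We find the best
constant in the underlying upper estimate. We also extend Rosenthal's
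$c_0$-theorem to all countable ordinals, and deduce a $c_0$-dichotomy for
arbitrary semi-normalized basic sequences.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

Several subsequence principles assert that a sequence in a Banach space
either gives rise to $c_0$ in a prescribed way, or has a subsequence with a
weak form of bounded completeness. For weakly null sequences such
principles are due to Elton \cite{e} and to Argyros and Gasparis
\cite{ag}, and for non-trivial weak Cauchy sequences to Rosenthal
\cite{ro}. In this paper we determine, up to equivalence of subsequences,
the sequences on the $c_0$ side of the Argyros--Gasparis dichotomy. We then
obtain a dichotomy in which no weak convergence is assumed.

We first fix our terminology. Throughout, $X$ is a real Banach space, which
may be taken separable, and $B_{X^*}$ carries the weak$^*$ topology. The
infinite subsets of $M\subset\N$ form the set $[M]$. Sets $F_1,F_2,\dots$
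are \emph{successive}, written $F_1<F_2<\cdots$, if
$\max F_i<\min F_{i+1}$. For a scalar sequence $u$ and a finite set $F$,
$u_F$ is the restriction of $u$ to $F$, $u(F)=\sum_{n\in F}u(n)$, and
$|u|(F)=\sum_{n\in F}|u(n)|$. The finitely supported sequences with support
in $M$ form the space $c_{00}(M)$, and $(e_n)$ are the unit vectors. If
$s=(x_n)$ and $a\in c_{00}$, then $a\cdot s=\sum_na(n)x_n$. We say that $s$
is \emph{dominated} by $s'$ if $\|a\cdot s\|\le C\|a\cdot s'\|$ for some
$C$ and all $a\in c_{00}$.

\begin{Def}
A sequence is \emph{strongly bounded} if its partial sums are bounded. A
semi-normalized basic sequence $s=(x_n)$ is
\begin{enumerate}
\item \emph{semi-boundedly complete} (sb.c.) if $u\in c_0$ whenever
$(u(n)x_n)$ is strongly bounded;
\item \emph{boundedly convexly complete} (b.c.c.) if
$\|u_{F_i}\cdot s\|\to0$ whenever $(u(n)x_n)$ is strongly bounded and
$F_1<F_2<\cdots$ are finite sets with $|u|(F_i)\le1$.
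\end{enumerate}
\end{Def}

Elton's theorem (\cite{e}, see \cite[Corollary 3.3]{ag}) says that a
semi-normalized weakly null sequence has a subsequence which is sb.c.\ or
equivalent to the $c_0$-basis. The main theorem of \cite{ag} says that it
has a b.c.c.\ subsequence, unless each of its subsequences has a convex
block subsequence equivalent to the $c_0$-basis.

The standard examples of the latter behaviour are the unit vector bases of
the Schreier spaces $X_\xi$, $\xi<\omega_1$. Here $X_\xi$ is the completion
of $c_{00}$ under $\|a\|_\xi=\sup_{F\in S_\xi}|a|(F)$, where $S_\xi$ is the
Schreier family of order $\xi$. In particular $X_0=c_0$. Our first result
shows that there are essentially no other examples.

\begin{Thm}\label{T:main}
For a semi-normalized weakly null sequence $(x_n)$ exactly one of the
following holds.
\begin{enumerate}
\item Some subsequence is boundedly convexly complete.
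\item For every $N\in[\N]$ there are $M\in[N]$ and $\xi<\omega_1$ such that
$(x_n)_{n\in M}$ is equivalent to $(e_n)_{n\in M}$ in $X_\xi$.
\end{enumerate}
\end{Thm}

The dichotomy of \cite{ag} follows at once (see Lemma \ref{L:c0}), and it
is not used in the proof. It also follows that a semi-normalized weakly
null sequence without b.c.c.\ subsequences has an unconditional
subsequence.

When (1) fails, \cite[Theorem 1.4]{ag} provides a subsequence which is an
$\ell_1^\xi$ spreading model and whose repeated averages
$(\xi^Q_i\cdot s)_i$ are uniformly equivalent to the $c_0$-basis. Argyros
and Gasparis ask, right after that theorem, whether this subsequence is
equivalent to a subsequence of the basis of $X_\xi$. The answer is
affirmative after one more passage to a subsequence. The lower estimate
follows from \cite[Lemma 2.4 and Theorem 1.10]{ag}. The upper estimate is
our next result, and its constant is optimal.

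\begin{Thm}\label{T:const}
Let $1\le\xi<\omega_1$, $N\in[\N]$ and $\eps>0$. There is $M\in[N]$ with
the following property. If $s$ is a sequence in $B_X$ such that
\begin{equation}\label{E:hyp}
\Bigl\|\sum_{i=1}^k\theta_i\,\xi_i^Q\cdot s\Bigr\|\le C
\qquad(Q\in[N],\ k\in\N,\ \theta_i=\pm1),
\end{equation}
then $\|a\cdot s\|\le(1+\eps)(1+C)\|a\|_\xi$ for all $a\in c_{00}(M)$.

For no $\xi\ge1$ and no $C>0$ can $1+C$ be replaced by a smaller number,
even if $s$ is normalized and weakly null and $M$ may depend on $s$.
\end{Thm}

The closest earlier results are those of Gasparis, Odell and Wahl
\cite[Section 3]{gow}. They obtain a subsequence equivalent to a
subsequence of a Schreier basis in two cases: for weakly null $\ell_1^\xi$
spreading models in $C(\omega^{\omega^\xi})$, and for normalized weakly
null sequences in $C(K)$ whose non-zero values stay away from zero. Causey
\cite{c} proves that estimates such as \eqref{E:hyp}, if available for all
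weakly null sequences of a space, hold with a uniform constant. Zhu
\cite{z} has recently shown that normalized weakly null sequences have
quasi-greedy subsequences. We do not use these results.

Theorem \ref{T:main} rests on a comparison principle valid at every
ordinal. Its case $\xi=0$ is Elton's theorem.

\begin{Thm}\label{T:elton}
Let $(x_n)$ be semi-normalized and weakly null, $\xi<\omega_1$ and
$N\in[\N]$. There is $M\in[N]$ for which one of the following holds.
\begin{enumerate}
\item $(x_n)_{n\in M}$ is dominated by $(e_n)_{n\in M}$ in $X_\xi$.
\item $\sum_{n\in M}u(n)e_n$ converges in $X_\xi$ whenever
$(u(n)x_n)_{n\in M}$ is strongly bounded.
\end{enumerate}
\end{Thm}

We next remove the hypothesis of weak nullity. An \emph{absolutely convex
block subsequence} of $s$ is a sequence $(a_i\cdot s)$, where the
$a_i\in c_{00}$ have successive supports and $\|a_i\|_{\ell_1}\le1$.

\begin{Thm}\label{T:all}
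For a semi-normalized basic sequence exactly one of the following holds.
\begin{enumerate}
\item There is a subsequence all of whose semi-normalized absolutely convex
block subsequences are semi-boundedly complete.
\item Every subsequence has an absolutely convex block subsequence
equivalent to the $c_0$-basis.
\end{enumerate}
\end{Thm}

Rosenthal's theorem \cite{ro} states that a non-trivial (that is, not
weakly convergent) weak Cauchy sequence has a convex block subsequence
equivalent to the summing basis, or else a \emph{strongly summing}
subsequence. The latter is a basic subsequence $(y_n)$ such that
$\sum u(n)$ converges whenever $(u(n)y_n)$ is strongly bounded. Its analogy
with the weakly null case is discussed in \cite[Section 5]{ag}. Theorem
\ref{T:all} requires more than Rosenthal's theorem, since a strongly
summing sequence may satisfy (2); see the remark at the end of the paper.

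The additional ingredient is a transfinite form of Rosenthal's theorem. Let
$J_\xi$ be the completion of $c_{00}$ under
\[
\|a\|_{J_\xi}=\sup\Bigl\{\sum_{j=1}^p|a(E_j)|:\ E_1<\dots<E_p
\text{ intervals},\ \{\min E_j:j\le p\}\in S_\xi\Bigr\}.
\]
This is a James-type space over $X_\xi$; see \cite{bho} for the general
construction and \cite{bl} for $\xi=1$. The basis of $J_0$ is equivalent to
the summing basis, so the case $\xi=0$ below amounts to Rosenthal's
theorem.

\begin{Thm}\label{T:ros}
Let $(x_n)$ be a non-trivial weak Cauchy sequence and $\xi<\omega_1$. One
of the following holds, and the first holds for all sufficiently large
$\xi$.
\begin{enumerate}
\item Some convex block subsequence of $(x_n)$ is dominated by a
subsequence of the unit vector basis of $J_\xi$.
\item For every $N\in[\N]$ there is $M\in[N]$ such that
$\sum_{n\in M}u(n)e_n$ converges in $J_\xi$ whenever $(u(n)x_n)_{n\in M}$
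is strongly bounded.
\end{enumerate}
\end{Thm}

Section \ref{S:2} collects the combinatorial tools. In Section \ref{S:3} we
bound the dual Schreier norm of a function, on a sparse set, by a weighted
count of successive sets which do \emph{not} belong to $S_\xi$. This is the
main new idea, and it gives Theorem \ref{T:const}. Theorems \ref{T:main}
and \ref{T:elton} are proved in Section \ref{S:4}, and Theorems
\ref{T:all} and \ref{T:ros} in Section \ref{S:5}.

\section{Compact families}\label{S:2}

We use the Schreier families of \cite{aa} with the conventions of
\cite{ag}. For $\xi\ge1$ fix ordinals $\xi_j<\xi$, $j\in\N$, such that
$\xi_j+1=\xi$ if $\xi$ is a successor, and $\xi_j+1$ increases strictly to
$\xi$ otherwise. The family $S_0$ consists of $\emptyset$ and the
singletons. For $\xi\ge1$, $S_\xi$ consists of $\emptyset$ and the sets $F$
which, for some $j\le\min F$, are unions of at most $\min F$ successive
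members of $S_{\xi_j}$. These families are compact in $2^\N$, hereditary
(closed under subsets) and spreading (closed under moving elements to the
right). Also $S_1\subset S_\xi$ for $\xi\ge1$.

\begin{notation}
Put $F'=F\setminus\{\min F\}$, with $\emptyset'=\emptyset$. For a family
$\FF$ of finite sets let $\FF[M]=\{F\in\FF:F\subset M\}$ and
$\FF^+=\{F:F'\in\FF\}$. Let $\langle\FF\rangle_r$ be the family of unions
of $r$ members of $\FF$, not necessarily successive. For $\xi\ge1$ and
$l\in\N$ set
\[
S_{\xi,l}=\{F\subset(l,\infty):\ \{l\}\cup F\in S_\xi\}.
\]
This family is compact, hereditary and spreading, and
\begin{equation}\label{E:sec}
S_{\xi,l}\subset\bigcup_{j\le l}\langle S_{\xi_j}\rangle_l .
\end{equation}
When $\xi$ is fixed, a finite set $D$ is \emph{critical} if
$D\notin S_\xi$ and $D\setminus\{\max D\}\in S_\xi$. Every set outside
$S_\xi$ has a critical initial segment. Hence each $L\in[\N]$ is, in a
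unique way, a union of critical sets $D_1(L)<D_2(L)<\cdots$. Each $D_i(L)$
is a locally constant function of $L$.
\end{notation}

We shall use two Ramsey theorems. By the theorem of Galvin and Prikry
\cite{gp}, a Borel subset of $[\N]$ which meets $[P]$ for all $P\in[N]$
contains $[M]$ for some $M\in[N]$. By Gasparis' theorem \cite{g}, if $\FF$
and $\GG$ are hereditary families of finite sets and $N\in[\N]$, there is
$M\in[N]$ with $\FF[M]\subset\GG$ or $\GG[M]\subset\FF$.

For a non-empty compact hereditary family $\FF$ of finite sets, let
$\iota(\FF)$ be the largest ordinal $\gamma$ for which the
Cantor--Bendixson derivative $\FF^{(\gamma)}$ is non-empty. The following
facts are standard.
\begin{itemize}
\item[(I1)] $\iota(S_\xi[M])=\omega^\xi$ for all $M\in[\N]$; see \cite{aa}.
\item[(I2)] The index of $\{F\cup G:F\in\FF,\ G\in\GG\}$, a continuous
image of $\FF\times\GG$, is at most the natural sum of $\iota(\FF)$ and
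$\iota(\GG)$. So it is below $\omega^\xi$ if both indices are. In
particular $\iota(S_{\xi,l})<\omega^\xi$, by \eqref{E:sec}.
\item[(I3)] If $\iota(\GG[P])\ge\beta$ for all $P\in[M]$, then
$\{F\cup G:F\in\FF[M],\ G\in\GG[M],\ F<G\}$ has index at least
$\beta+\iota(\FF[M])$, because its $\beta$-th derivative contains $\FF[M]$.
\end{itemize}

The next lemma is a routine consequence. Similar reductions appear in
\cite{ag} and \cite{gow}.

\begin{Lem}\label{L:fam}
Let $\FF$ be a non-empty compact hereditary family of finite sets and
$N\in[\N]$.
\begin{enumerate}
\item If $\iota(\FF)<\omega^\xi$ and $r\in\N$, then
$\langle\FF\rangle_r[M]\subset S_\xi$ for some $M\in[N]$.
\item There is $M\in[N]$ such that either $\FF[M]=\{\emptyset\}$, or
$\FF[M]\subset\langle S_\xi\rangle_r$ and $S_\xi[M]\subset\FF^+$ for some
$\xi<\omega_1$ and $r\in\N$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By (I1) and (I2), no $S_\xi[M]$ is contained in $\langle\FF\rangle_r$.
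Apply Gasparis' theorem.

(2) Choose $P\in[N]$ minimizing $\gamma=\iota(\FF[P])$. Then
$\iota(\FF[M])=\gamma$ for all $M\in[P]$. If $\gamma=0$, then $\FF[P]$ is
finite and a tail of $P$ will do. Otherwise choose $\xi$ and $r$ with
$\omega^\xi\le\gamma<\omega^\xi\cdot r$. By (I3), for all $M\in[P]$ we have
$\iota(\langle S_\xi\rangle_r[M])>\gamma$ and
$\iota(\FF^+[M])\ge\gamma+1>\omega^\xi$. Apply Gasparis' theorem twice.
\end{proof}

The repeated averages $(\xi_i^Q)_{i\ge1}$, $Q\in[\N]$, were introduced in
\cite{amt}. We need only the following properties, for $\xi\ge1$; see
\cite[Section 2]{ag}, in particular Proposition 2.15 there for (A3).
\begin{itemize}
\item[(A1)] The $\xi_i^Q$ are probability vectors. Their supports are
successive, belong to $S_\xi$ and have union $Q$. Each $\xi^Q_i$ is a
locally constant function of $Q$, and
$\|\xi_i^Q\|_\infty\le1/\min\supp\xi_i^Q$.
\item[(A2)] If the vectors $\xi_1^{Q_i}$, $i\in\N$, have successive
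supports with union $Q$, then $\xi_i^Q=\xi_1^{Q_i}$ for all $i$.
\item[(A3)] Given $\zeta<\xi$, $\eps>0$ and $N\in[\N]$, there is $M\in[N]$
with $\|\xi_1^Q\|_\zeta<\eps$ for all $Q\in[M]$.
\end{itemize}
They give the following well-known fact.

\begin{Lem}\label{L:c0}
Let $\xi\ge1$, $\eta>0$, $m\in\N$ and $N\in[\N]$. There is $Q\in[N]$ with
$m<\min Q$ and $\|e_m+\sum_{i\le k}\xi_i^Q\|_\xi\le1+\eta$ for all $k$.

Consequently, for every $\xi\ge0$, each subsequence of the basis of $X_\xi$
has a convex block subsequence equivalent to the $c_0$-basis, and is not
b.c.c.
\end{Lem}
\begin{proof}
Put $\mu_0=e_m$. By (A3) and \eqref{E:sec} we can choose
$\mu_i=\xi_1^{Q_i}$, $Q_i\in[N]$, so that $\mu_0,\mu_1,\dots$ have
successive supports and $\mu_i(F)\le2^{-i}\eta$ whenever $F\in S_{\xi,l}$
and $l\le\max\supp\mu_{i-1}$. Let $F\in S_\xi$. The first $\mu_i$ whose
support meets $F$ gives it mass at most $1$, and each later one gives it
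mass at most $2^{-i}\eta$. Now use (A2). The last assertion follows since
$\|\mu_i\|_\xi=\|\mu_i\|_{\ell_1}=1$. It is trivial for $\xi=0$.
\end{proof}

Part (a) of the next lemma is a known principle going back to Elton;
compare \cite[Lemmas 3.2 and 3.4]{ag}, \cite{dosz} and \cite{lt}. Part (b)
is a variant for bounded sequences.

\begin{Lem}\label{L:loc}
Let $(v_n)$ and $(w_n)$ be sequences in $B_X$, with $(v_n)$ weakly null.
Let $R\subset[\N]\times B_{X^*}$ be open, and call $x^*$ a \emph{witness}
for $L$ if $(L,x^*)\in R$. Suppose that every $P\in[N]$ contains a set
which has a witness. Then there is $M=\{m_1<m_2<\cdots\}\in[N]$ such that
every $L\in[M]$ has a witness $x^*$ satisfying
\begin{enumerate}
\item[(a)] $\sum_{n\in M\setminus L}|x^*(v_n)|\le1$;
\item[(b)] $|x^*(w_{m_k}-w_{m_j})|\le2^{-k}$ whenever $k<j$ and
$L\cap[m_k,m_j]=\emptyset$.
\end{enumerate}
\end{Lem}
\begin{proof}
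By the Galvin--Prikry theorem we may assume that every $L\in[N]$ has a
witness. Let $x_L^*$ be the first witness for $L$ in a fixed dense sequence
of $B_{X^*}$. The map $L\mapsto x_L^*$ is Borel.

Fix a finite $F\subset N$ and $\eps>0$. Consider the following two Borel
conditions on $P=\{p_1<p_2<\cdots\}\in[N]$ with $F<P$:
\begin{equation}\label{E:two}
|x^*_{F\cup\{p_2,p_3,\dots\}}(v_{p_1})|\le\eps,\qquad
|x^*_{F\cup\{p_3,p_4,\dots\}}(w_{p_1}-w_{p_2})|\le\eps.
\end{equation}
Neither can fail for all infinite subsets of some $P$. To see this, let
$y_q^*=x^*_{F\cup\{p_i:i>q\}}$. Failure of the first would give
$|y_q^*(v_{p_i})|>\eps$ for all $i\le q$, and a cluster point of $(y_q^*)$
would contradict weak nullity. Failure of the second would make the numbers
$y_q^*(w_{p_i})\in[-1,1]$, $i\le q$, $\eps$-separated, which is impossible
for large $q$. So every $P$ has an infinite subset all of whose infinite
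subsets satisfy \eqref{E:two}.

Choose inductively $N\supset N_1\supset N_2\supset\cdots$ with
$m_k=\min N_k$ strictly increasing, so that \eqref{E:two} holds with
$\eps=2^{-k}$ for all $F\subset\{m_1,\dots,m_{k-1}\}$ and $P\in[N_k]$. Let
$L\in[M]$ and $m_k\notin L$, and put $F=L\cap[1,m_k)$. Taking
$P=\{m_k\}\cup(L\setminus F)$ gives $|x_L^*(v_{m_k})|\le2^{-k}$, whence
(a). Taking $P=\{m_k,m_j\}\cup(L\setminus F)$ gives (b).
\end{proof}

\begin{notation}
If $\sum u(n)$ converges, let $t_u(n)$ be the supremum of $|u(E)|$ over all
finite intervals $E\subset[n,\infty)$. Then $t_u(n)$ decreases to $0$ and
$|u(n)|\le t_u(n)$.
\end{notation}

\begin{Lem}\label{L:gaps}
Let $M$, $L$ and $x^*$ satisfy \textup{(b)} of Lemma \ref{L:loc}, and put
$f(n)=x^*(w_n)$. Let $u$ be supported by $M$, with $\sum u(n)$ convergent
and $t_u(1)\le1$.
\begin{enumerate}
\item If a finite interval $G$ meets $M$ but not $L$, then
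\[
\Bigl|\sum_{n\in G}u(n)f(n)-f(\max(G\cap M))\,u(G)\Bigr|
\le\sum_{m_k\in G}2^{-k}.
\]
\item Let $I_1<I_2<\cdots$ be intervals with union $U$. If
\[
\sum_it_u(\min I_i)+\sum_{l\in L\setminus U}t_u(l)\le1,
\]
then $|\sum_{n\le q,\,n\notin U}u(n)f(n)|\le4$ for every $q$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) is immediate from (b). In (2), the points of $L\setminus U$
contribute at most $1$. Split $[1,q]\setminus(U\cup L)$ into maximal
intervals $G$. Each begins at $1$, or just after some $I_i$, or just after
a point of $L\setminus U$. Hence $\sum_G|u(G)|\le2$. The errors in (1) add
up to at most $1$.
\end{proof}

\section{Upper Schreier estimates}\label{S:3}

In this section $1\le\xi<\omega_1$ is fixed.

\begin{Def}
For $f\in\ell_\infty$ and $A\subset\N$ let
\[
\Phi(f,A)=\sup\sum_{i=1}^k\min_{n\in D_i'}|f(n)|.
\]
The supremum is over all $k\ge0$ and all finite subsets $D_1<\dots<D_k$ of
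$A$ such that $D_i\notin S_\xi$ and $f$ is everywhere positive or
everywhere negative on $D_i'$, for each $i$.
\end{Def}

\begin{Prop}\label{P:key}
For every $N\in[\N]$ and $\eps>0$ there is $M\in[N]$ such that
\[
\sum_n|a(n)f(n)|\le(1+\eps)\bigl(\|f\|_\infty+\Phi(f,N)\bigr)\|a\|_\xi
\]
for all $f\in\ell_\infty$ and all non-zero $a\in c_{00}(M)$.
\end{Prop}
\begin{proof}
Take $\eta>0$ with $\eta(1+\eta)\le\eps$, and integers $r_k\ge1$ with
$\sum_k1/r_k\le\eta$. We choose $2\le l_1<m_1<l_2<m_2<\cdots$ in $N$ and
infinite sets $N=N_0\supset N_1\supset\cdots$ as follows. Once $l_k$ is
chosen, Lemma \ref{L:fam}(1) gives $N_k\subset N_{k-1}\cap(l_k,\infty)$
with
\begin{equation}\label{E:abs}
\langle S_{\xi,l_k}\rangle_{3r_k}[N_k]\subset S_\xi .
\end{equation}
Put $m_k=\min N_k$, and finally $M=\{m_k:k\in\N\}$.

Let $\|f\|_\infty=\|a\|_\xi=1$ and $\Phi(f,N)<\infty$. Put $\Phi_0=0$,
$\Phi_k=\Phi(f,N\cap[1,m_k])$ and $d_k=\Phi_k-\Phi_{k-1}+1/r_k$. Then
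$d_k>0$ and $\sum_kd_k\le\Phi(f,N)+\eta$. Define
\[
B_k=\{m_j\in\supp a:\ j\ge k,\ |f(m_j)|>\Phi_j-\Phi_{k-1}+1/r_k\}.
\]

We claim that $B_k\in\langle S_{\xi,l_k}\rangle_{2r_k}$. Divide $[-1,1]$
into $2r_k$ intervals of length $1/r_k$, and partition $B_k$ according to
the interval containing the value of $f$. Let $E$ be a non-empty piece and
$m_j=\max E$. Then $f$ has constant sign on $E$. If
$\{l_k\}\cup E\notin S_\xi$, this set can be appended to any family
competing in the definition of $\Phi_{k-1}$. Hence
\[
\Phi_j\ge\Phi_{k-1}+\min_E|f|\ge\Phi_{k-1}+|f(m_j)|-1/r_k,
\]
contrary to $m_j\in B_k$. So $E\in S_{\xi,l_k}$, and the claim holds.

By \eqref{E:abs}, $B_k\in S_\xi$ for all $k$. Let
$A=\{n:|a(n)|>1/r_1\}$. The singletons of $M$ belong to $S_{\xi,l_1}$, so
any $r_1$ points of $M$ form a member of $S_\xi$. Thus $|A|<r_1$, and
\eqref{E:abs} gives $A\cup B_1\in S_\xi$.

Let $n=m_j\in\supp a\setminus B_1$, and let $k\le j$ be the largest index
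with $n\notin B_k$. Then $|f(n)|\le d_k+\dots+d_j$, and
$n\in B_{i+1}\cup\{m_i\}$ for $k\le i\le j$. Therefore
\[
|f|\le\sum_id_i\,\chi_{B_{i+1}\cup\{m_i\}}\quad\text{on }
\supp a\setminus B_1 .
\]
Since $|a(n)|\le\eta$ outside $A$, we conclude that
\begin{align*}
\sum_n|a(n)f(n)|&\le|a|(A\cup B_1)+\sum_id_i\bigl(|a|(B_{i+1})+\eta\bigr)\\
&\le1+(1+\eta)(\Phi(f,N)+\eta)\le(1+\eps)(1+\Phi(f,N)).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:const}]
Take $\eta>0$ with $(1+\eta)^2\le1+\eps$, and $P\in[N]$ with
$\sum_{n\in P}2/n\le\eta$. Let $M\in[P]$ be given by Proposition
\ref{P:key} for $P$ and $\eta$. Let $s=(x_n)$ satisfy \eqref{E:hyp}, let
$x^*\in B_{X^*}$ and put $f(n)=x^*(x_n)$. It suffices to show that
$\Phi(f,P)\le C+\eta$.

Let $D_1<\dots<D_k$ compete in the definition of $\Phi(f,P)$, and let
$\theta_i$ be the sign of $f$ on $D_i'$. Choose $Q_i\in[P]$ with initial
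segment $D_i$, and put $\mu_i=\xi_1^{Q_i}$. The support of $\mu_i$ is an
initial segment of $Q_i$ belonging to $S_\xi$, so it lies in $D_i$. By
(A1),
\[
\theta_ix^*(\mu_i\cdot s)\ge\min_{D_i'}|f|-\frac2{\min D_i}.
\]
By (A2) and \eqref{E:hyp} the left sides have sum at most $C$. This proves
the estimate.

For optimality fix $0<C'<C$ and an integer $r\ge C'$. Define
\[
\|a\|=\sup\Bigl\{|a(n)|+\frac{C'}r|a|(F):\ n\in\N,\
F\in\langle S_\xi\rangle_r,\ F\subset(n,\infty)\Bigr\}.
\]
This is an equivalent norm on $X_\xi$, in which $s=(e_n)$ is normalized and
weakly null. Take $\eta>0$ with $\eta+C'(1+\eta)\le C$. The set of $Q$ with
$\sup_k\|\sum_{i\le k}\xi_i^Q\|_\xi\le1+\eta$ is closed. By Lemma
\ref{L:c0} and the Galvin--Prikry theorem it contains some $[N]$, and we
may assume $\min N\ge1/\eta$. For $Q\in[N]$ we get
$\|\sum_{i\le k}\theta_i\xi_i^Q\|\le\eta+C'(1+\eta)$, so \eqref{E:hyp}
holds.

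On the other hand, for any $M\in[N]$ Lemma \ref{L:c0} gives vectors
$a=e_m+\sum_{i\le r}\xi_i^Q\in c_{00}(M)$, $m<\min Q$, with $\|a\|_\xi$
arbitrarily close to $1$. They satisfy $\|a\|\ge1+C'$. Since $C'<C$ was
arbitrary, the proof is complete.
\end{proof}

\section{Boundedly convexly complete sequences}\label{S:4}

In this section $v=(v_n)$ and $w=(w_n)$ are sequences in $B_X$, with $v$
weakly null. Theorems \ref{T:main} and \ref{T:elton} need only the case
$w=0$. The general case is used in Section \ref{S:5}.

\begin{Def}
Let $u\in c_0$ and let $I_1<I_2<\cdots$ be intervals. The pair $(u,(I_i))$
is \emph{admissible on $M$} if
\begin{enumerate}
\item $\supp u\subset M$ and $(u(n)(v_n+w_n))$ is strongly bounded;
\item either $w=0$, or $\sum u(n)$ converges and $\|u_{I_i}\cdot w\|\to0$.
\end{enumerate}
\end{Def}

Admissibility is preserved if we multiply $u$ by a scalar, replace finitely
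many of its terms by $0$, or pass to a subsequence of $(I_i)$.

\begin{Prop}\label{P:comp}
Let $1\le\xi<\omega_1$ and $N\in[\N]$. There is $M\in[N]$ such that either
$(v_n)_{n\in M}$ is dominated by $(e_n)_{n\in M}$ in $X_\xi$, or
$\|u_{I_i}\|_\xi\to0$ for every pair $(u,(I_i))$ admissible on $M$.
\end{Prop}
\begin{proof}
For $\lambda\in\N$, call $x^*\in B_{X^*}$ a \emph{$\lambda$-witness} for
$L$ if there are $k\in\N$ and $\lambda_1,\dots,\lambda_k>0$ with
\[
\sum_{i\le k}\lambda_i>\lambda\qquad\text{and}\qquad
x^*(v_n)>\lambda_i\quad(n\in D_i(L)',\ i\le k).
\]
This is an open condition on $(L,x^*)$.

Suppose first that, for some $\lambda$ and $P\in[N]$, no $L\in[P]$ has a
$\lambda$-witness. Then $\Phi(f,P)\le2\lambda$ whenever $f(n)=x^*(v_n)$ and
$x^*\in B_{X^*}$. Indeed, in a family of sets giving a sum above
$2\lambda$, those of one sign give more than $\lambda$. Replace them by
their critical initial segments, and extend their union to some $L\in[P]$
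by adding larger points. Then $x^*$ or $-x^*$ is a $\lambda$-witness for
$L$, a contradiction. Proposition \ref{P:key} now gives the first
alternative.

In the remaining case there are $N\supset M_1\supset M_2\supset\cdots$ such
that $M_\lambda$ satisfies the conclusion of Lemma \ref{L:loc} for
$\lambda$-witnesses. Let $M\in[N]$ be almost contained in every
$M_\lambda$. Suppose that $(u,(I_i))$ is admissible on $M$ and that
$\|u_{I_i}\|_\xi\not\to0$. We may assume that $\|u_E\cdot(v+w)\|\le1$ for
all finite intervals $E$. Since $u\in c_0$, after passing to a subsequence
of $(I_i)$ and possibly replacing $u$ by $-u$, we find $\delta>0$ and sets
$F_i\subset I_i$ with
\[
F_i\in S_\xi,\qquad u>0\text{ on }F_i,\qquad u(F_i')>\delta .
\]
Let $t(n)=\sup_{j\ge n}|u(j)|$ if $w=0$, and $t=t_u$ otherwise.

Fix $\lambda$. Discarding initial segments of $u$ and of $(I_i)$, we may
assume that $\supp u\subset M_\lambda$ and $t(1)\le1$. We now alternate two
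steps. We select an interval $I_i$ far to the right. Then we add points of
$M_\lambda$ beyond $I_i$ to $F_i$, one at a time and far to the right,
until a critical set $D_i$ is reached. Relabel the selected intervals as
$I_1,I_2,\dots$. Since $t(n)\to0$, we can arrange that $D_i<I_{i+1}$ and
that $L=\bigcup D_i$ and $U=\bigcup I_i$ satisfy
\[
\sum_it(\min I_i)+\sum_{l\in L\setminus U}t(l)\le1,\qquad
\sum_i\|u_{I_i}\cdot w\|\le1 .
\]
Note that $D_i(L)=D_i$. Let $x^*$ be a $\lambda$-witness for $L$ as in
Lemma \ref{L:loc}, with associated numbers $\lambda_1,\dots,\lambda_k$, and
put $q=\max D_k$.

In the sum $\sum_{n\le q}u(n)x^*(v_n)$, the sets $F_i'$, $i\le k$,
contribute at least $\delta\lambda$. The remaining points of $L$ are the
points $\min F_i$ and those of $L\setminus U$, and they contribute at most
$1$ in modulus. So do the points outside $L$, by Lemma \ref{L:loc}(a).
Hence this sum is at least $\delta\lambda-2$.

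The sum $\sum_{n\le q}u(n)x^*(w_n)$ vanishes if $w=0$. Otherwise its
modulus is at most $\sum_{i\le k}\|u_{I_i}\cdot w\|+4\le5$, by Lemma
\ref{L:gaps}(2). Thus
\[
1\ge\|u_{[1,q]}\cdot(v+w)\|\ge\delta\lambda-7 .
\]
As $\delta$ does not depend on $\lambda$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:elton}]
We may assume that $x_n\in B_X$. By Elton's theorem we may also assume that
$(x_n)_{n\in N}$ is equivalent to the $c_0$-basis or is sb.c. In the first
case (1) holds. In the second case (2) holds for $\xi=0$. For $\xi\ge1$
apply Proposition \ref{P:comp} with $v_n=x_n$ and $w=0$. If $u$ is
supported by $M$ and $(u(n)x_n)$ is strongly bounded, then $(u,(I_i))$ is
admissible for all successive intervals $I_i$. So the second alternative of
the proposition says that $\sum u(n)e_n$ is Cauchy in $X_\xi$.
\end{proof}

\begin{Prop}\label{P:step}
Let $N\in[\N]$. Suppose that there are no $M\in[N]$ and $\xi<\omega_1$ for
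which $(v_n)_{n\in M}$ is equivalent to $(e_n)_{n\in M}$ in $X_\xi$. Then
there is $M\in[N]$ such that $\|u_{F_i}\cdot v\|\to0$ whenever $(u,(I_i))$
is admissible on $M$, $F_i\subset I_i$ and $|u|(F_i)\le1$.
\end{Prop}
\begin{proof}
For $\delta>0$ let $\FF_\delta$ consist of the finite sets $F$ for which
some $x^*\in B_{X^*}$ satisfies $x^*(v_n)\ge\delta$ for all $n\in F$. This
family is hereditary, and it is compact since $v$ is weakly null. We claim
that every $P\in[N]$ contains an infinite set on which all admissible pairs
satisfy
\begin{equation}\label{E:small}
\lim_i\ \sup_{F\in\FF_\delta}|u|(F\cap I_i)=0 .
\end{equation}

Shrink $P$ according to Lemma \ref{L:fam}(2). If
$\FF_\delta[P]=\{\emptyset\}$, there is nothing to prove. Otherwise
$\FF_\delta[P]\subset\langle S_\xi\rangle_r$ and
$S_\xi[P]\subset\FF_\delta^+$. For $u$ supported by $P$, the supremum in
\eqref{E:small} is then at most $r\|u_{I_i}\|_\xi$. If $\xi=0$ we are done,
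as $u\in c_0$. Let $\xi\ge1$. It suffices to find $Q\in[P]$ such that
$(v_n)_{n\in Q}$ dominates $(e_n)_{n\in Q}$ in $X_\xi$. Indeed, our
hypothesis then excludes the first alternative of Proposition
\ref{P:comp} inside $Q$, and the second one gives the claim.

This lower estimate is essentially contained in
\cite[Corollary 3.6 and Theorem 1.10]{ag}; we include the short argument.
Since $S_1[P]\subset\FF_\delta^+$, we have $\|v_n\|\ge\delta$ for all large
$n\in P$. Passing to a basic subsequence, we may assume that
$\|a\|_\infty\le K\|a\cdot v\|$ for $a\in c_{00}(P)$. Call $x^*$ a witness
for $L$ if $x^*(v_n)>\delta/2$ for all $n\in E'$, where $E$ is the longest
initial segment of $L$ in $S_\xi$. Every $L\in[P]$ has a witness. Let
$Q\in[P]$ be given by Lemma \ref{L:loc}. Suppose that $a\in c_{00}(Q)$ is
positive on $F\in S_\xi$. Let $L$ consist of $F$ and the points of $Q$
beyond $\supp a$. A witness for $L$ satisfying (a) gives
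\[
\|a\cdot v\|\ge\frac\delta2\,a(F')-2\|a\|_\infty .
\]
Hence $a(F)\le K'\|a\cdot v\|$, where $K'$ depends only on $K$ and
$\delta$. Applying this to $a$ and $-a$ we get
$\|a\|_\xi\le2K'\|a\cdot v\|$. The claim is proved.

Apply the claim successively for $\delta=1,\frac12,\frac13,\dots$, and let
$M\in[N]$ be almost contained in each of the resulting nested sets. Then
\eqref{E:small} holds for all $\delta>0$ and all pairs admissible on $M$.
If $F_i\subset I_i$ and $|u|(F_i)\le1$, then
\[
\|u_{F_i}\cdot v\|\le\delta+2\sup_{F\in\FF_\delta}|u|(F\cap I_i),
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Subsequences of b.c.c.\ sequences are b.c.c., so the alternatives exclude
each other by Lemma \ref{L:c0}. Suppose that (2) fails for $N$, and assume
$x_n\in B_X$. Since $X_0=c_0$, Elton's theorem lets us assume that
$(x_n)_{n\in N}$ is sb.c. Apply Proposition \ref{P:step} with $v_n=x_n$ and
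$w=0$ to get $M\in[N]$. Let $u$ be supported by $M$, with $(u(n)x_n)$
strongly bounded, and let $F_1<F_2<\cdots$ satisfy $|u|(F_i)\le1$. If $I_i$
is the smallest interval containing $F_i$, then $(u,(I_i))$ is admissible
on $M$. Hence $\|u_{F_i}\cdot v\|\to0$, and $(x_n)_{n\in M}$ is b.c.c.
\end{proof}

\section{Non-trivial weak Cauchy sequences}\label{S:5}

In the definition and the three lemmas below, $s=(x_n)$ is a weak Cauchy
sequence in $B_X$ and $1\le\xi<\omega_1$. We follow the plan of the last
two sections, measuring the oscillation of a functional instead of its
size.

\begin{Def}
A \emph{cell} is a set $\{n_1<n_2<n_3<n_4\}\subset\N$, and $n_1$ is its
\emph{head}. Let $\alpha<\beta$. A functional $x^*\in B_{X^*}$
\emph{crosses $(\alpha,\beta)$} on this cell if
\[
x^*(x_n)<\alpha\ \text{ for all }n\in[n_1,n_2],\qquad
x^*(x_n)>\beta\ \text{ for all }n\in[n_3,n_4].
\]
A \emph{chain of height $\beta-\alpha$} for $x^*$ is a finite sequence of
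successive cells whose heads form a set outside $S_\xi$, and such that
$x^*$ crosses $(\alpha,\beta)$ on each of them except possibly the first.

Split $L\in[\N]$ into successive cells, and let $H$ be the set of their
heads. The cells with heads in $D_i(H)$ form the \emph{$i$-th group} of
$L$. In this section $x^*$ is called a \emph{$\lambda$-witness} for $L$ if,
for some $k$, the first $k$ groups of $L$ are chains for $x^*$ with heights
of sum greater than $\lambda$. This is an open condition on $(L,x^*)$.

The ordinal $\xi$ is \emph{tame} if there are $\lambda\in\N$ and $P\in[\N]$
such that no $L\in[P]$ has a $\lambda$-witness.
\end{Def}

\begin{Lem}\label{L:exist}
All sufficiently large countable ordinals are tame.
\end{Lem}
\begin{proof}
Let $\GG_i$ consist of $\emptyset$ and the sets $\{n_0<\dots<n_p\}$ for
which there is $x^*\in B_{X^*}$ such that $(x^*(x_n))$ has oscillation at
least $2^{-i}$ on $[n_j,n_{j+1}]$ for $1\le j<p$. This family is
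hereditary, and it is compact since $s$ is weak Cauchy. Suppose that
$\omega^\xi>\iota(\GG_i)$ for all $i$. Lemma \ref{L:fam}(1) and a diagonal
argument give $P=\{p_1<p_2<\cdots\}$ with
$\GG_i[\{p_j:j\ge i\}]\subset S_\xi$ for all $i$. If $L\in[P]$, the set of
heads of its $i$-th group is therefore not in $\GG_i$. So this group cannot
be a chain of height at least $2^{-i}$, and $L$ has no $1$-witness.
\end{proof}

The next lemma is the counterpart of Proposition \ref{P:key}. The use of
convex combinations to reduce oscillation goes back to Kechris and Louveau
\cite{kl}.

\begin{Lem}\label{L:tame}
If $\xi$ is tame, then some convex block subsequence of $s$ is dominated by
a subsequence of the basis of $J_\xi$.
\end{Lem}
\begin{proof}
Let $\lambda$ and $P$ show that $\xi$ is tame. For $n\in P$ let $n^+$ be
the next point of $P$, and let $o_n(x^*)$ be the oscillation of
$(x^*(x_j))_j$ on $[n,n^+]$. The sequence $(o_n)$ is bounded and pointwise
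null in $C(B_{X^*})$, hence weakly null.

Put $r_k=4^{k+2}+1$. By Mazur's theorem and Lemma \ref{L:fam}(1), used as
in Proposition \ref{P:key}, we choose inductively cells $c_k\subset P$ with
heads $l_k\ge2$, points $m_k\in P$, and probability vectors
$\nu_k\in c_{00}(P)$ such that
\begin{enumerate}
\item[(i)] $c_k<\{m_k\}<\supp\nu_k$ and $(\max\supp\nu_k)^+<l_{k+1}$;
\item[(ii)] $\sum_n\nu_k(n)o_n<2^{-k}$ on $B_{X^*}$;
\item[(iii)] a subset of $\{m_j:j\ge k\}$ which is a union of
$r_1+\dots+r_k$ members of $S_{\xi,l_1}\cup\dots\cup S_{\xi,l_k}$ belongs
to $S_\xi$.
\end{enumerate}
Let $y_k=\nu_k\cdot s$. Fix $a\in c_{00}$ supported by $\{m_1,\dots,m_q\}$
and $x^*\in B_{X^*}$, and put $h(j)=x^*(y_j)$ for $j\le q$. We shall prove
that
\begin{equation}\label{E:goal}
\Bigl|\sum_{j\le q}a(m_j)h(j)\Bigr|\le(4\lambda+9)\|a\|_{J_\xi}.
\end{equation}

Averaging with respect to $\nu_j$ and using (ii), we find for each $j\le q$
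and $\theta=\pm1$ points $p,\bar p\in\supp\nu_j$ such that
\begin{equation}\label{E:flat}
\begin{aligned}
\theta x^*(x_n)&<\theta h(j)+2^{-j}&&\text{for all }n\in[p,p^+],\\
\theta x^*(x_n)&>\theta h(j)-2^{-j}&&\text{for all }n\in[\bar p,\bar p^+].
\end{aligned}
\end{equation}

Put $\Psi_0=0$. For $k\ge1$ let $\Psi_k$ be the supremum of the sums of
heights of finite, possibly empty, families of successive chains in
$P\cap[1,l_{k+1})$, each being a chain for $x^*$ or for $-x^*$. Then
$\Psi_k\le2\lambda$. Indeed, the chains belonging to one of the two
functionals can be shortened until their sets of heads are critical, and
they are then the first groups of some $L\in[P]$. Set
\[
d_k=\Psi_k-\Psi_{k-1}+4\cdot2^{-k},\qquad\rho_k(j)=\sum_{i=k}^jd_i,
\]
so that $\rho_k(j)=0$ for $j<k$, and $\sum_kd_k\le2\lambda+4$.

\emph{Step 1: approximation by step functions.} Fix $k\le q$. Put $j_1=k$.
Let $j_{t+1}$ be the least $j\in(j_t,q]$ with $|h(j)-h(j_t)|>\rho_k(j)$, as
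long as there is one. Let $B_k$ be the set of all the points $m_{j_t}$. We
claim that $B_k\in\langle S_{\xi,l_k}\rangle_{r_k}$.

Whenever $j_{t+1}$ is defined, let $\theta$ be the sign of
$h(j_{t+1})-h(j_t)$. Let $\alpha$ be the least multiple of $2^{-k}$ which
is at least $\theta h(j_t)+2^{-k}$, and $\beta$ the largest one which is at
most $\theta h(j_{t+1})-2^{-k}$. Then
\begin{equation}\label{E:height}
\beta-\alpha>\rho_k(j_{t+1})-4\cdot2^{-k}\ge\Psi_{j_{t+1}}-\Psi_{k-1}\ge0,
\end{equation}
and $\alpha,\beta\in(-1,1)$. By \eqref{E:flat}, $\theta x^*$ crosses
$(\alpha,\beta)$ on a cell $\{p,p^+,\bar p,\bar p^+\}$ with
$p\in\supp\nu_{j_t}$ and $\bar p\in\supp\nu_{j_{t+1}}$.

Sort the indices $t$ according to $\theta$, $\alpha$, $\beta$ and the
parity of $t$. There are at most $4^{k+2}$ classes. The cells of one class
are successive and lie after $c_k$. Their heads form a member of
$S_{\xi,l_k}$. Otherwise these cells, preceded by $c_k$, would form a chain
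of height $\beta-\alpha$. For the last $t$ of the class this would give
$\Psi_{j_{t+1}}\ge\Psi_{k-1}+\beta-\alpha$, contrary to \eqref{E:height}.
The head of the $t$-th cell is smaller than $m_{j_{t+1}}$. By spreading,
the points $m_{j_{t+1}}$ of one class also form a member of $S_{\xi,l_k}$.
As $\{m_k\}\in S_{\xi,l_k}$, the claim follows.

Define $h_k(j)=h(j)$ for $j<k$. For $k\le j\le q$ define $h_k(j)=h(j_t)$,
where $t$ is the largest index with $j_t\le j$. Put also $h_{q+1}=h$ and
$B_{q+1}=\emptyset$. Then $|h-h_k|\le\rho_k$ for all $k\le q+1$.

\emph{Step 2: telescoping.} Let $g_1=h_1$. For $k\le q$ let $g_{k+1}(j)$ be
the point of $[g_k(j)-d_k,\,g_k(j)+d_k]$ nearest to $h_{k+1}(j)$. We check
by induction that $|h-g_k|\le\rho_k$. If $j<k$, then
$g_k(j)=h(j)=h_{k+1}(j)$, so $g_{k+1}(j)=h(j)$. If $j\ge k$, then
$\rho_k(j)=d_k+\rho_{k+1}(j)$. So the closed interval with centre $h(j)$
and radius $\rho_{k+1}(j)$ meets $[g_k(j)-d_k,\,g_k(j)+d_k]$. It contains
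$h_{k+1}(j)$, and therefore it contains $g_{k+1}(j)$. In particular
$g_{q+1}=h$.

The function $g_{k+1}-g_k$ is bounded by $d_k$ and vanishes for $j<k$. If
$j>k+1$ and $m_j\notin B_1\cup\dots\cup B_{k+1}$, then each of
$h_1,\dots,h_{k+1}$ takes the same value at $j$ as at $j-1$, and hence so
does $g_{k+1}-g_k$. By Step 1 and (iii), the set
$(B_1\cup\dots\cup B_{k+1})\cap[m_{k+1},\infty)$ belongs to $S_\xi$. It
contains $m_{k+1}$ if $k<q$. Treating $j=k$ separately, we obtain
\[
\Bigl|\sum_ja(m_j)(g_{k+1}-g_k)(j)\Bigr|\le2d_k\|a\|_{J_\xi}.
\]
Likewise $|\sum_ja(m_j)g_1(j)|\le\|a\|_{J_\xi}$, since $B_1\in S_\xi$ and
$|g_1|\le1$. Adding these inequalities gives \eqref{E:goal}.
\end{proof}

\begin{Lem}\label{L:wild}
Suppose that $\xi$ is not tame and that $(x_n)_{n\in N}$ is strongly
summing. Then there is $M\in[N]$ such that $\sum_{n\in M}u(n)e_n$ converges
in $J_\xi$ whenever $(u(n)x_n)_{n\in M}$ is strongly bounded.
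\end{Lem}
\begin{proof}
Choose $N\supset M_1\supset M_2\supset\cdots$ so that $M_\lambda$ satisfies
the conclusion of Lemma \ref{L:loc} for $\lambda$-witnesses, with $v=0$ and
$w=s$. Let $P\in[N]$ be almost contained in every $M_\lambda$, and let $M$
consist of every third point of $P$.

Suppose that the conclusion fails for some $u$ supported by $M$. We may
assume that $\|u_E\cdot s\|\le1$ for all finite intervals $E$. The series
$\sum u(n)$ converges, and there are $\delta>0$ and intervals
$I_1<I_2<\cdots$ with $\|u_{I_i}\|_{J_\xi}>3\delta$. Pass to a subsequence
and change the sign of $u$ if necessary. Then each $I_i$ contains intervals
$E_1<\dots<E_p$, depending on $i$, such that
\[
\{\min E_j:j\le p\}\in S_\xi,\qquad u(E_j)>0,\qquad
\sum_ju(E_j)>3\delta/2 .
\]
Let $G_j$ be the interval between $E_j$ and $E_{j+1}$. If $u(G_j)\ge0$, we
can merge $E_j$, $G_j$ and $E_{j+1}$ without losing these properties. So we
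assume that $u(G_j)<0$ for all $j<p$. For large $i$ we have
$t_u(\min I_i)<\delta/4$, so that $p\ge3$ and
$\sum_{j\ge3}u(E_j)>\delta$.

Fix $\lambda$. Discarding initial segments of $u$ and of $(I_i)$, we may
assume that the last inequality holds for all $i$, that $t_u(1)\le1$, and
that $M_\lambda$ contains $\supp u$ and $P\cap[\min I_1,\infty)$.

Each $E_j$ and each $G_j$ meets $M$. For $j<p$ let $c_j$ be the cell formed
by the points of $P$ immediately before and after $M\cap G_j$, and those
immediately before and after $M\cap E_{j+1}$. By the choice of $M$, these
cells are successive and disjoint from $M$. The head of $c_j$ exceeds
$\min E_j$, so the heads form a member of $S_\xi$. Let $\hat I_i$ be the
smallest interval containing $c_2,\dots,c_{p-1}$.

As in Proposition \ref{P:comp}, we alternately select an index $i$ far out,
and append to its cells further cells of $P$, far to the right, until the
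heads form a critical set. After relabelling we obtain $L\in[M_\lambda]$
whose $i$-th group begins with the cells $c_1,\dots,c_{p-1}$ of $I_i$. With
$U=\bigcup\hat I_i$, the set $L\setminus U$ consists of the first cell of
each group and the appended cells. So we can arrange that
\[
\sum_it_u(\min\hat I_i)+\sum_{l\in L\setminus U}t_u(l)\le1 .
\]

Let $x^*$ be a $\lambda$-witness for $L$ satisfying Lemma \ref{L:loc}(b).
Let $(\alpha_i,\beta_i)$, $i\le k$, be the pairs which it crosses. Thus
$\sum_{i\le k}(\beta_i-\alpha_i)>\lambda$ and $|\alpha_i|\le1$. For each
cell $\{n_1<n_2<n_3<n_4\}$ of $L$ in $\hat I_i$, apply Lemma
\ref{L:gaps}(1) to $(n_1,n_2)$ and to $(n_3,n_4)$. These intervals cover
$\hat I_i\cap\supp u$. Since $u(G_j)<0<u(E_j)$, we get
\begin{align*}
x^*(u_{\hat I_i}\cdot s)
&\ge\alpha_i\sum_{j=2}^{p-1}u(G_j)+\beta_i\sum_{j=3}^pu(E_j)-\eta_i\\
&\ge\alpha_iu(\hat I_i)+\delta(\beta_i-\alpha_i)-\eta_i,
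\end{align*}
where $\eta_i\ge0$ and $\sum\eta_i\le1$. Also $\sum_i|u(\hat I_i)|\le1$.
Summing over $i\le k$ and using Lemma \ref{L:gaps}(2) with
$q=\max\hat I_k$, we obtain
\[
1\ge x^*(u_{[1,q]}\cdot s)\ge\delta\lambda-6 .
\]
This is false for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ros}]
We may assume that $x_n\in B_X$. If some convex block subsequence is
equivalent to the summing basis, then (1) holds for every $\xi$, since
$\|\cdot\|_{J_0}\le\|\cdot\|_{J_\xi}$. Otherwise, by Rosenthal's theorem,
every subsequence has a strongly summing subsequence. This gives (2) for
$\xi=0$. For $\xi\ge1$ apply Lemma \ref{L:tame} if $\xi$ is tame, and Lemma
\ref{L:wild} if it is not. By Lemma \ref{L:exist}, (1) holds for all large
$\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
The alternatives exclude each other, since the $c_0$-basis is not sb.c.
Suppose that (2) fails. After scaling and passing to a subsequence, we have
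a sequence $s=(x_n)$ in $B_X$ with no absolutely convex block subsequence
equivalent to the $c_0$-basis. It suffices to find $M\in[\N]$ with the
following property.
\begin{itemize}
\item[$(*)$] If $\supp u\subset M$, $(u(n)x_n)$ is strongly bounded, and
$I_1<I_2<\cdots$ are intervals with $|u|(I_i)\le1$, then
$\|u_{I_i}\cdot s\|\to0$.
\end{itemize}
Indeed, let $(a_i\cdot s)$ be a semi-normalized absolutely convex block
subsequence of $(x_n)_{n\in M}$, and let $(b_i\,a_i\cdot s)$ be strongly
bounded. Then $(b_i)$ is bounded, say by $1$, and $(*)$ applies to
$u=\sum b_ia_i$. It gives $b_i\to0$.

By Rosenthal's $\ell_1$-theorem \cite{r1}, and since $s$ is basic, we may
assume that $s$ is equivalent to the $\ell_1$-basis, or weakly null, or
non-trivial weak Cauchy. In the first case $(*)$ is obvious. In the second
it follows from Theorem \ref{T:main} and Lemma \ref{L:c0}. We turn to the
third case.

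By Theorem \ref{T:ros} there is a least $\xi$ for which some convex block
subsequence $(y_j)$ of $s$ is dominated by a subsequence $(e_{m_j})$ of the
basis of $J_\xi$. We have $\xi\ge1$. Otherwise the semi-normalized basic
sequence $((y_{2j}-y_{2j-1})/2)$ would have uniformly bounded signed sums,
and so would be equivalent to the $c_0$-basis.

Passing to a subsequence of the indices $j$, we assume that the sets
$\{m_j\}\cup\supp y_j$ are successive. Put $N=\{m_j:j\in\N\}$ and
\[
v_{m_j}=\tfrac12(x_{m_j}-y_j),\qquad w_{m_j}=\tfrac12y_j,\qquad
v_n=w_n=0\quad(n\notin N).
\]
Then $v$ is weakly null. Alternative (2) of Theorem \ref{T:ros} holds for
each of the countably many $\zeta<\xi$. A diagonal argument gives
$N_1\in[N]$ such that $\sum u(n)e_n$ converges in $J_\zeta$ for all
$\zeta<\xi$, whenever $\supp u\subset N_1$ and $(u(n)x_n)$ is strongly
bounded. In particular $\sum u(n)$ converges for such $u$.

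Let $u$ and $(I_i)$ be as in $(*)$, with $\supp u\subset N_1$. We claim
that $\|u_{I_i}\cdot w\|\to0$. If not, we may assume that these norms are
bounded below. Let $E_1<\dots<E_p$ be intervals whose minima form a set
$F\in S_\xi$, and let $l=\min F$. The minima of the non-empty sets
$E_j\cap I_i$, except possibly the first, belong to $F'$. So \eqref{E:sec}
gives
\[
\sum_j|u(E_j\cap I_i)|\le\|u_{I_i}\|_{J_0}
+l\max_{k\le l}\|u_{I_i}\|_{J_{\xi_k}} .
\]
For fixed $l$ the right side tends to $0$ as $i\to\infty$. Passing to a
subsequence, we may assume that it is at most $2^{-i}$ whenever $i\ge2$ and
$l\le\max I_{i-1}$. For the first $i$ with $l\le\max I_i$ the left side is
at most $|u|(I_i)\le1$, and for earlier $i$ it vanishes. Hence
\[
\Bigl\|\sum_{i\le k}\theta_iu_{I_i}\Bigr\|_{J_\xi}\le2
\qquad(k\in\N,\ \theta_i=\pm1).
\]
By domination, $(u_{I_i}\cdot w)$ has uniformly bounded signed sums. It is
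a semi-normalized absolutely convex block subsequence of $s$, so it is
equivalent to the $c_0$-basis. This contradiction proves the claim.

Thus all such pairs $(u,(I_i))$ are admissible on $N_1$. Convex block
subsequences of $(v_n)_{n\in N}$ are absolutely convex block subsequences
of $s$. By Lemma \ref{L:c0}, no subsequence of $(v_n)_{n\in N}$ is
equivalent to a subsequence of a Schreier basis. Proposition \ref{P:step}
gives $M\in[N_1]$ such that $\|u_{I_i}\cdot v\|\to0$ for all $u$ and
$(I_i)$ as in $(*)$. Since $x_n=2(v_n+w_n)$ for $n\in M$, property $(*)$
holds.
\end{proof}

\begin{remark}
Two examples explain the form of Theorem \ref{T:all}. Let $(z_n)$ be the
boundedly complete basis of James' space $J$, whose norm is
$\sup(\sum_j|a(E_j)|^2)^{1/2}$, the supremum being over successive
intervals.

First, alternative (1) cannot be replaced by the existence of a b.c.c.\
subsequence. The space $J$ does not contain $c_0$, and $(z_n)$ is
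equivalent to its subsequences. But $(z_n)$ is not b.c.c.: take
$u(n)=(-1)^n/n$ and successive sets $F_i$ of even integers with
$\frac12\le u(F_i)\le1$.

Second, the sequence $((z_n,e_n))$ in $J\oplus X_1$ is strongly summing,
and yet it satisfies (2). Indeed, an average of $k$ of the $z_n$ with
alternating signs has norm at most $k^{-1/2}$. So it suffices to insert
alternating signs in a sufficiently sparse subsequence of the averages
given by Lemma \ref{L:c0} for $\xi=1$.
\end{remark}

\end{document}
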